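\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\hp}{h_{pol}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem*{franks}{Franks's lemma}

\title{A short computation of the polynomial entropies\\ of Brouwer homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hauseux and Le Roux proved that the polynomial entropies of Brouwer homeomorphisms form the set $\{1\}\cup[2,+\infty]$, the value $1$ characterizing the conjugates of a translation. We give a short proof. All the values in $[2,+\infty]$ come from a single formula for a horizontal vector field on a slit plane, and the entropy is computed by a direct count.
\end{abstract}

\section{Introduction}

Polynomial entropy, defined by Marco~\cite{Mar13}, is the exponent of growth of the number of distinguishable orbit segments. Unlike topological entropy, it is sensitive to wandering points. A natural class on which to test it is that of \emph{Brouwer homeomorphisms}, the homeomorphisms of the plane that preserve orientation and fix no point. Hauseux and Le Roux~\cite{HLR19} found all its values on this class. Their method was later extended to finer orders of growth by Correa and de Paula~\cite{CP23}, and to other surfaces by Marinho, de Paula and de Souza~\cite{MPS25}.

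The purpose of this note is to simplify the proof. Section~\ref{s.wandering} contains two counting lemmas, and in section~\ref{s.brouwer} we deduce the whole theorem from them.

\begin{theo}[Hauseux--Le Roux]\label{theo}~
\begin{enumerate}
\item A Brouwer homeomorphism has polynomial entropy $1$ exactly when it is conjugate to a translation.
\item The polynomial entropy of a Brouwer homeomorphism never lies in $(1,2)$.
\item Every $\alpha\in[2,+\infty]$ is the polynomial entropy of some Brouwer homeomorphism $f_\alpha$.
\end{enumerate}
\end{theo}

The main work is in point 3. The proof in~\cite{HLR19} first develops a theory of codings and local entropies, which localizes the entropy at finite singular sets. It then glues translations, following Nakayama and B\'eguin--Le Roux~\cite{Nak95,BLR03}, by means of nested staircase functions. The case $\alpha=+\infty$ is only sketched there. The proof in~\cite{CP23} rests on an extension of the same theory and on the same gluing.

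We make three simplifications. The examples are written down on an open subset of $\bbR^2$, so that no quotient space has to be identified. The staircases are replaced by a polygonal path through integer points of a convex set, listed in any order; this treats all values of $\alpha$ at once, including $2$ and $+\infty$. Finally, we count visits to an arbitrary compact set, so that local entropy, singular sets and localization are not needed.

Several ideas are retained from~\cite{HLR19}. The main one is to produce entropy from independent transit times of comparable size, a fractional exponent coming from a range of width $k^\beta$ at scale $k$. Our two lemmas are pared-down forms of their comparisons between codings and separated sets, and for points 1 and 2 we follow their argument. Slit planes are classical in the theory of plane foliations, for which see~\cite{HR57}. No result of~\cite{HLR19} is assumed: apart from textbook facts, we use only Franks's lemma and the classification of surfaces, as that paper does.

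\section{Polynomial entropy and times of visit}\label{s.wandering}

\subsection{Setting and definition}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$, fixing a point $\infty$. Two points $z,z'$ are \emph{$(n,\varepsilon)$-separated} if $d(f^k(z),f^k(z'))>\varepsilon$ for some $0\le k<n$. Write $S(n,\varepsilon)$ for the largest cardinality of a set of pairwise $(n,\varepsilon)$-separated points, and put
$$
\hp(f)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac{\log S(n,\varepsilon)}{\log n}.
$$
By uniform continuity, this number is independent of the metric and invariant under conjugacy. For a homeomorphism of the plane, $X$ is the one-point compactification. A set is \emph{wandering} if every orbit visits it at most once.

\subsection{Counting visits}

\begin{lemm}[Lower bound]\label{l.lower}
Let $K_0,\dots,K_L$ be compact sets, each contained in a wandering open subset of $X\setminus\{\infty\}$. Let $N(n)$ be the number of tuples $(t_0,\dots,t_L)\in\{0,\dots,n-1\}^{L+1}$ for which some point $z$ satisfies $f^{t_i}(z)\in K_i$ for all $i$. Then
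$$
\hp(f)\ge\limsup_{n\to\infty}\frac{\log N(n)}{\log n}.
$$
\end{lemm}

\begin{proof}
Let $U_i\supset K_i$ be open and wandering, and take $\varepsilon>0$ smaller than all the distances $d(K_i,X\setminus U_i)$. Choose one point for each tuple. Suppose that $z,z'$ correspond to tuples with $t_i\ne t'_i$. The only visit of $z'$ to $U_i$ is at time $t'_i$, so $f^{t_i}(z')\notin U_i$, whereas $f^{t_i}(z)\in K_i$. Thus $z,z'$ are $(n,\varepsilon)$-separated, and $S(n,\varepsilon)\ge N(n)$.
\end{proof}

For $z\in X$ and $K\subset X\setminus\{\infty\}$, define the \emph{visit set}
$$
I_n(z,K)=\{k : 0\le k<n,\ f^k(z)\in K\}.
$$
It is empty when $z=\infty$.

\begin{lemm}[Upper bound]\label{l.upper}
Let $0\le\alpha<+\infty$. Suppose that for each compact $K\subset X\setminus\{\infty\}$ there is a constant $C$ with the following property. For every $n\ge1$ there is a family of at most $Cn^\alpha$ sets of integers, each with at most $C$ elements, such that every $I_n(z,K)$ is contained in one of them. Then $\hp(f)\le\alpha$.
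\end{lemm}

\begin{proof}
Given $\varepsilon>0$, partition $X$ into pieces $D_1,\dots,D_J$ of diameter at most $\varepsilon$, with $D_1$ an open neighborhood of $\infty$. Let $K=X\setminus D_1$. The itinerary of $z$ is the sequence of pieces containing $z,\dots,f^{n-1}(z)$. Its terms equal $D_1$ at all times outside $I_n(z,K)$. So it is determined by a set of the family and by its terms at the times in that set, and there are at most $Cn^\alpha J^C$ itineraries. Since $(n,\varepsilon)$-separated points have different itineraries, $S(n,\varepsilon)\le CJ^Cn^\alpha$.
\end{proof}

\section{Polynomial entropy of Brouwer homeomorphisms}\label{s.brouwer}

We first prove points 1 and 2 of Theorem~\ref{theo}, and then construct the maps $f_\alpha$. Let $f$ be a Brouwer homeomorphism. A \emph{free disk} is an open topological disk $D$ in the plane with $f(D)\cap D=\emptyset$. We use the following result~\cite[Proposition 1.3]{Fra88}.

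\begin{franks}
There are no pairwise disjoint free disks $D_1,\dots,D_r$, $r\ge1$, such that for each $i$ some positive iterate of $D_i$ meets $D_{i+1}$, where $D_{r+1}=D_1$.
\end{franks}

The case $r=1$ says that free disks are wandering.

\medskip

Suppose that $f$ is a translation. Lemma~\ref{l.lower}, applied to a single point $K_0$, gives $N(n)=n$ and $\hp(f)\ge1$. For a compact set $K$, every $I_n(z,K)$ lies in one of the $n$ sets $\{k,\dots,k+C\}$, $0\le k<n$, where $C$ depends only on $K$. Hence $\hp(f)=1$ by Lemma~\ref{l.upper}.

Suppose now that $f$ is not conjugate to a translation. We show that $\hp(f)\ge2$, which will prove points 1 and 2.

There is a compact set $K$ that meets $f^k(K)$ for infinitely many $k>0$. The argument is classical, and is attributed to Ker\'ekj\'art\'o in~\cite{HLR19}. If there were no such $K$, then $f$ would generate a free and proper action of $\bbZ$. The quotient $\bbR^2/f$ would be an orientable surface without boundary, with fundamental group $\bbZ$. Such a surface is homeomorphic to $(\bbR/\bbZ)\times\bbR$, by the classification of surfaces~\cite{Ric63}. A lift of this homeomorphism would conjugate $f$ to a translation.

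Cover $K$ by finitely many round open disks, each with closure inside a free disk. For some disks $U,V$ of this cover, the set
$$
A=\{k>0 : f^k(U)\cap V\ne\emptyset\}
$$
is infinite. Fix $a\in A$. Then every integer $b>a$ belongs to $A$. Indeed, otherwise $U'=f^b(U)$ and $V$ are disjoint free disks. Choosing $c\in A$ with $c>b$, we see that $f^{c-b}(U')$ meets $V$ and that $f^{b-a}(V)$ meets $U'$, contrary to Franks's lemma.

Apply Lemma~\ref{l.lower} to $K_0=\overline U$ and $K_1=\overline V$. Every pair with $t_1-t_0\ge a$ occurs, so $N(n)\ge(n-a)^2/2$ for $n\ge a$. Hence $\hp(f)\ge2$.

\subsection{Brouwer homeomorphisms on a slit plane}\label{ss.slit}

Let $g_0,g_1,\ldots:(0,+\infty)\to[1,+\infty)$ be continuous functions, each tending to $+\infty$ at $0$. We construct a flow having these functions as transit times. Put $a_i(y)=1/g_i(y)$ for $y>0$ and $a_i(y)=0$ for $y\le0$, so that $a_i$ is continuous on $\bbR$. Define
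$$
v(x,y)=
\begin{cases}
\cos^2(\pi x)+a_i(y)^2\sin^2(\pi x) & \text{if } i\le x\le i+1,\quad i=0,1,2,\dots\\
1 & \text{if } x\le0.
\end{cases}
$$
The formulas agree when $x$ is an integer. The function $v$ is continuous, takes values in $[0,1]$, and is $\pi$-Lipschitz in $x$. Therefore the equations $\dot x=v(x,y)$, $\dot y=0$ define a continuous flow $(\phi^t)_{t\in\bbR}$ on $\bbR^2$. The zeros of $v$ form vertical slits, whose complement is the invariant open set
$$
\Omega=\bbR^2\setminus\bigcup_{i\ge0}\ \{i+\tfrac12\}\times(-\infty,0].
$$
Any compact subset of $\Omega$ can be slid upwards, within $\Omega$, into the half-plane $\{y>0\}$. So $\Omega$ is connected and simply connected, hence homeomorphic to the plane by the Riemann mapping theorem. The map $f=\phi^1|_\Omega$ is isotopic to the identity and moves every point strictly to the right. It is thus a Brouwer homeomorphism, and we take $X=\Omega\cup\{\infty\}$.

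For $i\ge0$ let $\Delta_i=\{i\}\times\bbR$. For $z\in\Omega$ let $T_i(z)$ be the time $t$ such that $\phi^t(z)\in\Delta_i$, if there is one; it is then unique. Let $B_i(R)$ be the set of points where $T_i$ is defined and $|T_i|<R$. Thus $f^k(z)\in B_i(R)$ means $|k-T_i(z)|<R$, and in particular $B_i(\frac12)$ is wandering.

\begin{lemm}\label{l.flow}
Let $z=(x,y)\in\Omega$.
\begin{enumerate}
\item If $y\le0$, exactly one $T_i(z)$ is defined. If $y>0$, all are defined and
$$T_{i+1}(z)-T_i(z)=g_i(y).$$
\item The sets $B_i(R)$ are open, and each compact subset of $\Omega$ is contained in $B_0(R)\cup\dots\cup B_L(R)$ for some positive integers $L,R$.
\end{enumerate}
\end{lemm}

\begin{proof}
The flow line of $z$ is its connected component in $\Omega\cap(\bbR\times\{y\})$. It meets exactly one $\Delta_i$ if $y\le0$, and all of them if $y>0$. In the latter case, the substitution $u=\tan(\pi x)$ gives
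$$
T_{i+1}(z)-T_i(z)=\int_i^{i+1}\frac{dx}{v(x,y)}
=\frac1\pi\int_{-\infty}^{+\infty}\frac{du}{1+a_i(y)^2u^2}=g_i(y).
$$
A point $z$ lies in $B_i(R)$ if and only if $\phi^{-R}(z)$ is strictly to the left of $\Delta_i$ and $\phi^R(z)$ is strictly to the right. This is an open condition. The sets $B_i(R)$ increase with $R$ and, by the first point, they cover $\Omega$. We conclude by compactness.
\end{proof}

\subsection{Choice of $f_\alpha$}

Fix $\alpha\in[2,+\infty]$, and choose $\beta_1,\beta_2,\ldots\in[0,1]$ with
$$
2+\sum_{i\ge1}\beta_i=\alpha.
$$
Let $Q$ be the set of real sequences $q=(q_0,q_1,\dots)$ such that
$$
q_0\ge1,\qquad q_0\le q_i\le q_0+q_0^{\beta_i}\quad(i\ge1).
$$
This set is convex, because the functions $t\mapsto t^{\beta_i}$ are concave. Let $E$ be the set of integer sequences $q\in Q$ with $q_i=q_0$ for all $i>q_0$. Each positive integer is the first term of at least one, and of only finitely many, elements of $E$. List these elements in any order as $q^{(1)},q^{(2)},\dots$; then $q_0^{(j)}\to+\infty$.

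Define $g=(g_0,g_1,\dots)$ by $g(1/j)=q^{(j)}$, taking $g$ affine on each interval $[\frac1{j+1},\frac1j]$ and constant on $[1,+\infty)$. Then
\begin{equation}\label{e.path}
E\ \subset\ g\big((0,1]\big)\qquad\text{and}\qquad g\big((0,+\infty)\big)\ \subset\ Q.
\end{equation}
Moreover $g_i(y)\ge g_0(y)\to+\infty$ as $y\to0$. We let $f_\alpha$ be the Brouwer homeomorphism that section~\ref{ss.slit} associates with these functions.

\subsection{The entropy of $f_\alpha$}

We show that $\hp(f_\alpha)=\alpha$. The first inclusion in~\eqref{e.path} gives the lower bound, and the second gives the upper bound.

\paragraph{Lower bound}
Fix $L\ge1$. We apply Lemma~\ref{l.lower} to the segments $K_i=\{i\}\times[0,1]$, $0\le i\le L+1$, which lie in the wandering open sets $B_i(\frac12)$. For an integer $m\ge L$, choose integers
$$
0\le t_0<m,\qquad m\le q_0<2m,\qquad q_0\le q_i\le q_0+m^{\beta_i}\quad(1\le i\le L).
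$$
There are at least $m^{2+\beta_1+\dots+\beta_L}$ choices. Setting $q_i=q_0$ for $i>L$ gives an element of $E$, which equals $g(y)$ for some $y\in(0,1]$. By Lemma~\ref{l.flow}, the point $f_\alpha^{-t_0}(0,y)$ visits $K_i$ at time
$$
t_i=t_0+q_0+\dots+q_{i-1}<(3L+4)m\qquad(0\le i\le L+1).
$$
Different choices give different tuples $(t_i)$, so $N((3L+4)m)\ge m^{2+\beta_1+\dots+\beta_L}$. Hence $\hp(f_\alpha)\ge2+\beta_1+\dots+\beta_L$ for every $L$, and $\hp(f_\alpha)\ge\alpha$.

\paragraph{Upper bound}
We may assume $\alpha<+\infty$, and we check the hypothesis of Lemma~\ref{l.upper}. Let $K\subset\Omega$ be compact, and take $L,R$ as in Lemma~\ref{l.flow}. All implied constants below depend only on $L$ and $R$. Fix $n\ge1$ and $z=(x,y)\in\Omega$, and write $T_i,g_i$ for $T_i(z),g_i(y)$. Call an index $i\le L$ \emph{active} if $T_i$ is defined and lies in $(-R,n+R)$. Each element of $I_n(z,K)$ is within $R$ of $T_i$ for some active $i$.

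If at most one index is active, then $I_n(z,K)$ lies in one of the $n$ sets $\{k,\dots,k+2R\}$, $0\le k<n$.

If two indices $i<j$ are active, then $y>0$ and
$$
g_0\le g_i\le T_j-T_i<n+2R.
$$
Since $g(y)\in Q$, for every $p\ge1$ we have $0\le g_p-g_0\le g_0^{\beta_p}\le g_0$. So all the transit times are $O(n)$, and since $T_i=O(n)$ we also have $T_0=O(n)$. Therefore the tuple of integer parts
$$
\big(\lfloor T_0\rfloor,\ \lfloor g_0\rfloor,\ \lfloor g_1-g_0\rfloor,\ \dots,\ \lfloor g_{L-1}-g_0\rfloor\big)
$$
takes $O(n\cdot n\cdot n^{\beta_1}\cdots n^{\beta_{L-1}})=O(n^\alpha)$ values as $z$ ranges over the points of this second kind. By the formula
$$
T_\ell=T_0+\ell g_0+\sum_{0<p<\ell}(g_p-g_0)\qquad(0\le\ell\le L),
$$
this tuple confines each $T_\ell$ to an interval of length $2L$. So $I_n(z,K)$ lies in a union of $L+1$ intervals of length $2L+2R$ which depends only on the tuple.

Altogether, every $I_n(z,K)$ is contained in one of $O(n^\alpha)$ sets of integers of bounded cardinality. Lemma~\ref{l.upper} gives $\hp(f_\alpha)\le\alpha$, and Theorem~\ref{theo} is proved.\qed

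\paragraph{Remark}
As in~\cite{HLR19}, the examples can be taken to be time-one maps of $C^\infty$ flows. Let $g$ run through each segment $[q^{(j+1)},q^{(j)}]$ smoothly, and be constant near the parameters $1/j$. This preserves~\eqref{e.path}, and hence the computation above. The maps $(t,y)\mapsto\phi^t(i,y)$, $i\ge0$, form an atlas of $\Omega$ in which the flow acts by translations. The changes of charts are compositions of the maps $(t,y)\mapsto(t\pm g_i(y),y)$ on $\{y>0\}$. The flow is therefore smooth for this atlas, and a smooth surface homeomorphic to the plane is diffeomorphic to it. The atlas also shows that the slit plane is a concrete model for the gluings of translations used in~\cite{Nak95,BLR03,HLR19}.

\end{document}
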